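\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pauli Lie algebras on qudits}
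\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie algebras generated by generalized Pauli operators are classified, for arbitrary local dimensions, by describing their graded-simple ideals as loop algebras. The Lie algebra generated by Hamiltonians of the form $P+P^\dagger$, with $P$ a Pauli operator, is also determined: for all phases in odd dimension, and for generic phases in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Generalized Pauli matrices entered the theory of graded Lie algebras in 1988, when Patera and Zassenhaus \cite{PZ} used the monomials in the clock and shift matrices of size $d$ to construct a fine grading on $\frsl_d$. Tensor products of such monomials are the \emph{Pauli operators} of a system of qudits (qubits, if $d=2$). Any two of them commute up to a scalar, so a Lie algebra generated by Pauli operators is spanned by Pauli operators. These \emph{Pauli Lie algebras} describe the unitary transformations that can be reached by switching a given set of interactions on and off.

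For qubits they are well understood. Spin chains were treated by Wiersema, K\"okc\"u, Kemper and Bakalov \cite{WKKB}. The general classification is due to Aguilar, Cichy, Eisert and Bittel \cite{ACEB}, and Cuypers \cite{Cu} has recast it in terms of quadratic spaces over the field of two elements. Orthogonal, symplectic and special linear algebras all occur. Among them are the algebras of free fermions, whose dimension grows only quadratically with the number of generators.

This paper gives the classification for qudits, which to our knowledge was open. The local dimensions may be composite and may vary from site to site. It is enough to consider sets of generators whose non-commutation graph is connected, and then there are two cases. If some commutation factor is different from $\pm1$, the Lie algebra is the whole derived algebra of the associative algebra with the same generators, and so it is a product of copies of some $\frsl_N$. If all the factors are $\pm1$, it is a product of copies of a qubit Pauli Lie algebra. In both cases the factor and the number of copies are explicit.

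The method comes from the work of C\'ordova-Mart\'{\i}nez and Elduque \cite{CE} on gradings on semisimple algebras. They split a graded algebra into graded-simple ideals and recognize each ideal, through its centroid, as a loop algebra in the sense of \cite{ABFP}, and hence as a product of copies of one algebra. Here this accounts for the multiplicities and settles the second case. The first case needs, in addition, a combinatorial theorem on abelian groups with an alternating bicharacter. When all the local dimensions equal one odd prime, that theorem amounts to a result of Brown and Humphries \cite{BH} on orbits of groups generated by symplectic transvections. Our proof works for every abelian group, so it also applies to quantum tori.

In clock models one usually controls only the Hermitian operator $P+P^\dagger$, and not $P$ and $P^\dagger$ separately. For qubits this makes no difference, but for $d>2$ the resulting Lie algebra need not be spanned by Pauli operators. We determine it completely in odd dimensions, where it is either the Pauli Lie algebra or the fixed subalgebra of a parity automorphism. This appears to be new even for prime $d$. In even dimensions we determine it for generic phases only (see Remark \ref{re:even}).

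\smallskip

Section 2 fixes the notation and states the known result for qubits. Section 3 gives the decomposition into graded-simple ideals and their description as loop algebras. The classification is Theorem \ref{th:main}, in Section 4. Hermitian generators are the subject of Section 5, whose main results are Theorems \ref{th:generic} and \ref{th:odd}.

\section{Background on Pauli Lie algebras}

Algebras are over $\CC$ unless otherwise stated, and grading groups are abelian and written additively.

\subsection{Twisted group algebras}

\begin{df}
A \emph{twisted group algebra} of an abelian group $G$ is a unital associative $G$-graded algebra $\cR=\bigoplus_{g\in G}\cR_g$ in which each $\cR_g$ is spanned by an invertible element $W_g$.
\end{df}

The following notation will be attached to such an algebra.
\begin{itemize}
\item The \emph{commutation factor} $\beta:G\times G\to\CC^\times$ is defined by $W_aW_b=\beta(a,b)W_bW_a$. It is an alternating bicharacter.
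\item For a subset $\Sigma\subseteq G$, we put $\cR_\Sigma=\bigoplus_{g\in\Sigma}\cR_g$.
\item For a subgroup $A$, we put $A^\perp=\{g\in G\mid\beta(g,A)=1\}$ and $\rad A=A\cap A^\perp$. The center of $\cR_A$ is $\cR_{\rad A}$.
\item A subset of $G$ is \emph{real} if $\beta$ takes only the values $\pm1$ on it. A subset is real if and only if the subgroup it generates is real.
\end{itemize}

Two standard facts will be needed.
\begin{itemize}
\item[(T1)] Every alternating bicharacter on $G$ is the commutation factor of a twisted group algebra, which is unique up to graded isomorphism. (As $\CC^\times$ is divisible, $H^2(G,\CC^\times)\cong\mathrm{Hom}(\Lambda^2G,\CC^\times)$.)
\item[(T2)] If $G$ is finite and $\rad G=0$, then $\lvert G\rvert=N^2$ and $\cR\cong M_N(\CC)$ for some $N$, and $\cR_{G\setminus\{0\}}$ corresponds to $\frsl_N$.
\end{itemize}

\begin{example}\label{ex:qudits}
Let $\cV=\CC^{d_1}\otimes\cdots\otimes\CC^{d_n}$, with all $d_j\geq2$. Let $X_j$ and $Z_j$ act on the basis $\{v_k\mid k\in\ZZ/d_j\}$ of the $j$-th factor by
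\[
X_jv_k=v_{k+1},\qquad Z_jv_k=e^{2\pi\mathbf{i}k/d_j}v_k .
\]
The monomials $\prod_jX_j^{a_j}Z_j^{b_j}$ make $\End(\cV)$ a twisted group algebra of $G=\prod_j(\ZZ/d_j)^2$, and $\rad G=0$. A \emph{Pauli operator} is a unitary homogeneous element, that is, one of these monomials times a scalar of modulus $1$.
\end{example}

\subsection{Pauli Lie algebras}

\begin{df}
Let $S\subseteq G$ be \emph{symmetric}, that is, $S=-S$. The \emph{Pauli Lie algebra} $\cL(S)$ is the Lie subalgebra of $\cR$ generated by the $W_s$, $s\in S$.
\end{df}

\begin{itemize}
\item The \emph{graph} of $S$ has an edge between $s$ and $t$ whenever $\beta(s,t)\neq1$. We call $S$ \emph{connected} if its graph is connected and has at least one edge.
\item A subset $\Sigma\subseteq G$ is \emph{closed} if it is symmetric and contains $a+b$ whenever $a,b\in\Sigma$ and $\beta(a,b)\neq1$. The smallest closed set containing $S$ is denoted by $\Sigma(S)$.
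\end{itemize}

Since $\beta(a+kb,b)=\beta(a,b)$, every closed set $\Sigma$ satisfies
\begin{equation}\label{eq:string}
a,b\in\Sigma,\ \beta(a,b)\neq1\quad\Longrightarrow\quad a+\ZZ b\subseteq\Sigma .
\end{equation}
The bracket of homogeneous elements is
\begin{equation}\label{eq:bracket}
[W_a,W_b]=\bigl(1-\beta(b,a)\bigr)W_aW_b .
\end{equation}
Hence $\cL(S)$ is graded, and its support is the smallest set that contains $S$ and the sum of any two of its own elements $a,b$ with $\beta(a,b)\neq 1$. This set is symmetric because $S$ is, so
\[
\cL(S)=\cR_{\Sigma(S)} .
\]
For any subgroup $A$, the set $A\setminus\rad A$ is closed and $\cR_{A\setminus\rad A}=[\cR_A,\cR_A]$. In particular,
\begin{equation}\label{eq:upper}
\Sigma(S)\subseteq K\setminus\rad K\qquad\text{if $S$ is connected and $K=\langle S\rangle$.}
\end{equation}

\begin{remark}
In the setting of Example \ref{ex:qudits}, $\cL(S)$ is stable under taking adjoints. Its skew-Hermitian elements form the real Lie algebra generated by the $\mathbf{i}(W_s+W_s^\dagger)$ and the $W_s-W_s^\dagger$, known as the \emph{dynamical Lie algebra}. This is a compact real form of $\cL(S)$, so our results describe it too, with $\frsu(N)$ in place of $\frsl_N$, and so on.

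The condition $S=-S$ is harmless in this setting. If $\beta(s,t)\neq 1$, then adding $s$ repeatedly to $t$ leads to $t-s$, and adding $t$ repeatedly to $t-s$ leads to $-s$.
\end{remark}

The result for qubits is the following. It will be used only to name the factors in the second part of Theorem \ref{th:main}.

\begin{theorem}[\cite{ACEB}, see also \cite{Cu}]\label{th:qubits}
If $d_1=\cdots=d_n=2$ and $S$ is connected, then $\cL(S)$ is isomorphic to a product of $2^c$ copies, for some $c\geq0$, of one of the algebras $\frso_m$ $(m\geq3)$, $\frsp_{2^k}$ or $\frsl_{2^k}$ $(k\geq1)$.
\end{theorem}

\begin{example}\label{ex:chain}
Let $d_1=\cdots=d_n=d$ with $n\geq2$, and consider the $2n$ operators
\[
C_{2j-1}=X_j\ \ (1\leq j\leq n),\qquad C_{2j}=Z_jZ_{j+1}^{-1}\ \ (1\leq j<n),\qquad C_{2n}=Z_n .
\]
Their degrees form a basis of $G=(\ZZ/d)^{2n}$. Consecutive operators commute up to a primitive $d$-th root of unity, and all other pairs commute. Let $S_m$ be the set of degrees of $C_1^{\pm1},\ldots,C_m^{\pm1}$.

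For $d=2$ it is well known that $\cL(S_m)\cong\frso_{m+1}$, which reflects the solution of the Ising chain by free fermions. For general $d$, the first $2n-1$ operators are the terms of Baxter's Hamiltonian \cite{Ba}, which is solved by free parafermions \cite{Fe}. We will compute $\cL(S_{2n-1})$ and $\cL(S_{2n})$ in Example \ref{ex:chain2}.
\end{example}

\section{Loop algebras}

\begin{df}[{\cite[Definition 3.1.1]{ABFP}}]
Let $\pi:K\to\overline{K}$ be an epimorphism of abelian groups. The \emph{loop algebra} of a $\overline{K}$-graded algebra $\cA$ is the $K$-graded subalgebra
\[
L_\pi(\cA)=\bigoplus_{g\in K}\cA_{\pi(g)}\otimes g
\]
of $\cA\otimes\CC K$.
\end{df}

The next statement is contained in \cite[Theorem 3.7]{CE} for central simple $\cA$. The argument given there does not need simplicity, and we recall it.

\begin{proposition}\label{pr:copies}
If $\ker\pi$ has finite order $r$, then $L_\pi(\cA)$ is isomorphic to the product of $r$ copies of $\cA$.
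\end{proposition}
\begin{proof}
Extend the $r$ characters of $\ker\pi$ to characters $\chi_1,\ldots,\chi_r$ of $K$. The map $x\otimes g\mapsto\bigl(\chi_1(g)x,\ldots,\chi_r(g)x\bigr)$ is a homomorphism. The character table of $\ker\pi$ is invertible, so this map takes $\bigoplus_{\pi(g)=\bar g}\cA_{\bar g}\otimes g$ bijectively onto $(\cA_{\bar g})^r$ for each $\bar g\in\overline{K}$.
\end{proof}

Following the plan of \cite[Theorem 4.1]{CE}, we first look for the graded-simple ideals.

\begin{theorem}\label{th:components}
Let $S\subseteq G$ be symmetric.
\begin{enumerate}
\item Let $S_0$ be the set of isolated vertices of its graph, and let $S_j$, $j\in J$, be the remaining connected components. Then
\[
\cL(S)=\cR_{S_0}\oplus\bigoplus_{j\in J}\cL(S_j)
\]
is a direct sum of graded ideals, and $\cR_{S_0}$ is central in $\cL(S)$.
\item If $S$ is connected, then $\cL(S)$ is graded-simple.
\end{enumerate}
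\end{theorem}
\begin{proof}
The vertices $s$ and $-s$ have the same neighbours, so $S_0$ and the $S_j$ are symmetric. By \eqref{eq:upper}, $\Sigma(S_j)$ does not meet $\langle S_j\rangle^\perp$, whereas this subgroup contains $S_0$ and all the $\Sigma(S_l)$ with $l\neq j$. Hence $S_0$ and the $\Sigma(S_j)$ are pairwise disjoint and support subalgebras that commute with one another. This gives (1).

Now let $S$ be connected, and let $\Theta$ be the support of a nonzero graded ideal. If $g\in\Theta$, $s\in S$ and $\beta(g,s)\neq1$, then $g+s\in\Theta$ by \eqref{eq:bracket}. Since $-g\in\Sigma(S)$ and $\beta(g+s,-g)\neq1$, we get $s\in\Theta$. By \eqref{eq:upper}, such an $s$ exists for every $g\in\Theta$. So $\Theta$ meets $S$, and it contains the neighbours of each vertex it contains. Thus $S\subseteq\Theta$, and the ideal is $\cL(S)$.
\end{proof}

Graded-simplicity makes it easy to find elements of the centroid.

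\begin{lemma}\label{le:centroid}
Let $S$ be connected, $K=\langle S\rangle$ and $z\in\rad K$. If $\Sigma(S)$ contains $g$ and $g+z$ for some $g$, then multiplication by $W_z$ preserves $\cL(S)$, and $\Sigma(S)+z=\Sigma(S)$.
\end{lemma}
\begin{proof}
Since $W_z$ is central in $\cR_K$, the set $\{x\in\cL(S)\mid W_zx\in\cL(S)\}$ is a graded ideal. It contains $W_g$, so it equals $\cL(S)$. The same applies to $-z$.
\end{proof}

\begin{theorem}\label{th:loop}
Let $S$ be connected, $K=\langle S\rangle$, and let $H$ be a subgroup of $\rad K$ with $\Sigma(S)+H=\Sigma(S)$. Let $\pi:K\to K/H$ be the projection, and form $\cL(\pi S)$ in the twisted group algebra $\overline{\cR}$ of $K/H$ whose commutation factor is induced by $\beta$. Then $\Sigma(\pi S)=\pi(\Sigma(S))$, and
\[
\cL(S)\cong L_\pi\bigl(\cL(\pi S)\bigr)
\]
as $K$-graded algebras.
\end{theorem}
\begin{proof}
The algebra $L_\pi(\overline{\cR})$ is a twisted group algebra of $K$ with commutation factor $\beta$, so by (T1) we may identify it with $\cR_K$. Images and preimages of closed sets under $\pi$ are closed, whence $\Sigma(\pi S)=\pi(\Sigma(S))$. The graded subalgebra $L_\pi(\cL(\pi S))$ therefore has support $\Sigma(S)+H=\Sigma(S)$, and so it coincides with $\cL(S)$.
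\end{proof}

\section{Classification of Pauli Lie algebras}

Our aim is to show that \eqref{eq:upper} is an equality when $S$ is not real. Given a closed set $\Sigma$, we call a subgroup $A$ \emph{full} if $A\setminus\rad A\subseteq\Sigma$. We begin with two generators.

\begin{lemma}\label{le:two}
If $\Sigma$ is closed, $s,t\in\Sigma$ and $q=\beta(s,t)\neq1$, then $\langle s,t\rangle$ is full.
\end{lemma}
\begin{proof}
Pulling back $\beta$ and $\Sigma$ along $(k,l)\mapsto ks+lt$, we may assume that $s,t$ is the standard basis of $\ZZ^2$. Then $\beta(u,v)=q^{\det(u,v)}$. If $\Sigma$ contains a basis $u,v$ of $\ZZ^2$, it contains $u+\ZZ v$ and $v+\ZZ u$ by \eqref{eq:string}. Since elementary matrices generate $\mathrm{SL}_2(\ZZ)$, all primitive vectors lie in $\Sigma$.

Let $w\notin\rad\ZZ^2$, and write $w=ku$ for a basis $u,v$. As $\beta(w,u)=1$, we must have $\beta(w,v)\neq1$. The vectors $w+v$ and $-v$ are primitive and $\beta(w+v,-v)\neq1$. Hence $w\in\Sigma$.
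\end{proof}

In the next two proofs an element of an abelian group $A$ must be chosen outside finitely many cosets of subgroups. By a lemma of B.~H.~Neumann \cite{Ne}, if finitely many cosets cover a group, then those of finite index already cover it. So we may give density $0$ to the cosets of infinite index and compute the density of the union of the others in a finite quotient. If the result is less than $1$, the choice is possible. Note also that
\begin{equation}\label{eq:nine}
[A:\rad A]\geq9\qquad\text{if $A$ is not real.}
\end{equation}
Indeed, if this index is finite it is a square by (T2), and an alternating bicharacter on a group of order $1$ or $4$ takes only the values $\pm1$.

\begin{lemma}\label{le:moves}
Let $A$ be a subgroup of $G$ that is not real, and let $v\in G$. Then any two elements of $(v+A)\setminus A^\perp$ are joined by a sequence of at most four moves of the form
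\[
w\mapsto w+u,\qquad u\in A\setminus\rad A,\quad\beta(w,u)\neq1 .
\]
\end{lemma}
\begin{proof}
The inverse of a move is a move. For $w\in G$, let $A_w=\{u\in A\mid\beta(w,u)=1\}$. The index $[A:A_w]$ is the order of the group $\beta(w,A)$.

Choose $b,c\in A$ with $\beta(b,c)\neq\pm1$. At least one of $\beta(v,c)$ and $\beta(v+b,c)$ is different from $\pm1$. So there is $w\in v+A$ with $m=[A:A_w]\geq3$. It suffices to join $w$ to any $w'=w+a\notin A^\perp$, where $a\in A$, by two moves. Put $m'=[A:A_{w'}]\geq2$.

The union of $A_w$ and $a+A_{w'}$ has density at most $\frac34$. This is clear if $m'\geq3$ or $m\geq4$. If $m'=2$ and $m=3$, the density is $\frac12+\frac13-\frac16=\frac23$. By \eqref{eq:nine}, the union of the four cosets
\[
A_w,\qquad a+A_{w'},\qquad\rad A,\qquad a+\rad A
\]
has density at most $\frac34+\frac29<1$. Take $u\in A$ outside it. Then $w\mapsto w+u$ and $w'\mapsto w'+(u-a)=w+u$ are both moves.
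\end{proof}

\begin{lemma}\label{le:extension}
Let $\Sigma$ be closed, let $A$ be a full subgroup that is not real, and let $s\in\Sigma\setminus A^\perp$. Then $B=A+\ZZ s$ is full.
\end{lemma}
\begin{proof}
Since $A$ is full, the moves in Lemma \ref{le:moves} preserve $\Sigma$. Fix $k\in\ZZ$. The set of $u\in A$ with $ks+u\in A^\perp$ is empty or a coset of $\rad A$. As $\frac12+\frac29<1$, there is $u\in A$ outside this set, outside $\rad A$, and with $\beta(s,u)\neq1$. Then $u\in\Sigma$, and $ks+u\in\Sigma\setminus A^\perp$ by \eqref{eq:string}. Lemma \ref{le:moves} gives $(ks+A)\setminus A^\perp\subseteq\Sigma$. Since $k$ is arbitrary, $B\setminus A^\perp\subseteq\Sigma$.

Finally, let $w\in B\cap A^\perp$ with $w\notin\rad B$, so that $\beta(w,s)\neq1$. Then $w-s\in B\setminus A^\perp\subseteq\Sigma$ and $\beta(w-s,s)\neq1$. Hence $w\in\Sigma$.
\end{proof}

\begin{theorem}\label{th:closed}
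Let $\beta$ be an alternating bicharacter on an abelian group, and let $S$ be a symmetric subset that is connected and not real. Then $\Sigma(S)=K\setminus\rad K$, where $K=\langle S\rangle$.
\end{theorem}
\begin{proof}
One inclusion is \eqref{eq:upper}. Let $w\in K\setminus\rad K$. As $S$ is connected, we can choose $s_1,\ldots,s_m\in S$ such that $\beta(s_1,s_2)\neq\pm1$, each later $s_i$ is adjacent to an earlier one, and $A=\langle s_1,\ldots,s_m\rangle$ satisfies $w\in A\setminus\rad A$. Lemma \ref{le:two} and repeated use of Lemma \ref{le:extension} show that $A$ is full for $\Sigma(S)$. So $w\in\Sigma(S)$.
\end{proof}

Together with Theorem \ref{th:components}, the next result describes all Pauli Lie algebras on qudits.

\begin{theorem}\label{th:main}
Let $\cR$ be a twisted group algebra of an abelian group $G$, let $S\subseteq G$ be symmetric and connected, and let $K=\langle S\rangle$.
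\begin{enumerate}
\item If $S$ is not real, then
\[
\cL(S)=\cR_{K\setminus\rad K}=[\cR_K,\cR_K].
\]
For finite $K$, this is isomorphic to the product of $\lvert\rad K\rvert$ copies of $\frsl_N$, where $N^2=[K:\rad K]$.

\item If $S$ is real, then $\cL(S)\cong L_\pi(\cL(\pi S))$, where $\pi:K\to K/2K$ is the projection. For finite $K$, the algebra $\cL(\pi S)$ is the Pauli Lie algebra of a connected set on qubits, and $\cL(S)$ is isomorphic to the product of $\lvert2K\rvert$ copies of it. Hence $\cL(S)$ is a product of $2^c\lvert2K\rvert$ copies of one of the algebras $\frso_m$, $\frsp_{2^k}$ or $\frsl_{2^k}$ in Theorem \ref{th:qubits}.
\end{enumerate}
\end{theorem}
\begin{proof}
The formula in (1) is Theorem \ref{th:closed}. It shows that Theorem \ref{th:loop} applies with $H=\rad K$, and that $\Sigma(\pi S)$ consists of all nonzero elements of $K/H$. For finite $K$ we get $\cL(\pi S)\cong\frsl_N$ from (T2), and Proposition \ref{pr:copies} completes (1).

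Suppose that $S$ is real, so that $2K\subseteq\rad K$. Let $s\in S$ and let $t$ be a neighbour of $s$. By \eqref{eq:string}, both $t$ and $t+2s$ lie in $\Sigma(S)$, so $\Sigma(S)+2s=\Sigma(S)$ by Lemma \ref{le:centroid}. Hence Theorem \ref{th:loop} applies with $H=2K$.

Let $K$ be finite. On the $\ZZ/2$-vector space $V=K/2K$, write the commutation factor as $(-1)^{f(u,v)+f(v,u)}$ for a bilinear form $f$. The map $v\mapsto(v,f(\cdot,v))$ embeds $V$ in $V\times V^*$, the grading group of $\dim V$ qubits, and it preserves commutation factors. By (T1), $\cL(\pi S)$ is therefore a qubit Pauli Lie algebra, and $\pi S$ is connected. Now apply Proposition \ref{pr:copies} and Theorem \ref{th:qubits}.
\end{proof}

In case (1), with $K$ finite, \eqref{eq:nine} gives $\dim\cL(S)\geq\frac89\dim\cR_K$. So a Pauli Lie algebra of a connected set can be much smaller than the associative algebra it generates only if it comes from qubits.

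\begin{corollary}\label{co:universal}
In the setting of Example \ref{ex:qudits}, assume that some $d_j\geq3$, and let $S\subseteq G\setminus\{0\}$ be symmetric. Then $\cL(S)=\frsl(\cV)$ if and only if $S$ is connected and generates $G$.
\end{corollary}
\begin{proof}
The group $G$ is not real, so no generating set is real, and the conditions are sufficient by Theorem \ref{th:main}. Conversely, if $\cL(S)=\frsl(\cV)$, then $S$ clearly generates $G$, and it is connected by Theorem \ref{th:components}.(1).
\end{proof}

\begin{example}
On one qudit of dimension $6$, the operators $X$ and $Z^3$ anticommute. Here $K\cong\ZZ/6\times\ZZ/2$ and $\lvert2K\rvert=3$, so they generate $\frsl_2\times\frsl_2\times\frsl_2$. By Theorem \ref{th:qubits}, three copies never occur for a connected set on qubits.
\end{example}

\begin{example}\label{ex:chain2}
Let $d\geq3$ in Example \ref{ex:chain}. The group generated by $S_{2n-1}$ has order $d^{2n-1}$, and its radical is generated by the degree of $X_1\cdots X_n$. Hence
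\[
\cL(S_{2n-1})\cong(\frsl_{d^{n-1}})^d,\qquad\cL(S_{2n})=\frsl_{d^n}.
\]
Thus the Lie algebra of the free parafermion chain has exponential dimension. Since $G$ cannot be generated by fewer than $2n$ elements, the least number of Pauli operators generating $\frsl_{d^n}$ is $2n$. For $n\geq2$ qubits it is $2n+1$ \cite{SCSP}.
\end{example}

\section{Hermitian generators}

We now work in the setting of Example \ref{ex:qudits}. For a Pauli operator $P$, put
\[
\hh(P)=P+P^\dagger=P+P^{-1},
\]
and let $o(P)$ be the order of its degree. Then $P^{o(P)}$ is a scalar and the lower powers of $P$ are linearly independent. So the eigenvalues of $P$ are all the $o(P)$-th roots of that scalar.

Fix Pauli operators $P_1,\ldots,P_m$ of degrees $s_1,\ldots,s_m$. Let $S=\{\pm s_1,\ldots,\pm s_m\}$ and $K=\langle S\rangle$, and let
\[
\cM\subseteq\cL(S)
\]
be the complex Lie algebra generated by $\hh(P_1),\ldots,\hh(P_m)$. It is stable under taking adjoints, and its skew-Hermitian part is the real Lie algebra generated by the $\mathbf{i}\hh(P_j)$. By Theorem \ref{th:components}.(1), $\cM$ is the direct sum of an abelian algebra, spanned by the isolated generators, and of the algebras attached to the other components. We therefore assume that $S$ is connected.

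\begin{df}
A Pauli operator $P$ is \emph{generic} if $P^{4o(P)}\neq1$.
\end{df}

All but finitely many of the Pauli operators of a given degree are generic.

\begin{lemma}\label{le:spectral}
Let $P$ and $Q$ be Pauli operators with $\hh(P),\hh(Q)\in\cM$ and $PQ=\rho^2QP$, where $\rho^2\neq1$.
\begin{enumerate}
\item If $o(P)$ is odd and $P^{2o(P)}\neq1$, then $Q\in\cM$.
\item If $P$ and $Q$ are generic, then $P\in\cM$.
\item If $(\rho P)^M=1$ for an odd number $M$, then $\hh(\rho QP)\in\cM$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in\CC^\times$, let $e_z$ be the orthogonal projection onto $\ker(P-z)$, and put
\[
E_z=Qe_{z/\rho}=e_{\rho z}Q,\qquad F_z=E_z^\dagger=e_{z/\rho}Q^{-1}.
\]
Write $\ell=o(P)$ and $(\rho P)^\ell=\kappa\in\CC^\times$. Then $E_z$ and $F_z$ are nonzero exactly when $z$ lies in $\Omega=\{z\mid z^\ell=\kappa\}$. Since $P^\ell$ commutes with $Q$, we have $\rho^{2\ell}=1$, so $\kappa^2=P^{2\ell}$. For all $k\in\ZZ$,
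\begin{equation}\label{eq:fourier}
\sum_zz^kE_z=Q(\rho P)^k,\qquad\sum_zz^kF_z=(\rho P)^kQ^{-1}.
\end{equation}

The operator $\ad\hh(P)$ multiplies both $E_z$ and $F_{1/z}$ by $(\rho-\rho^{-1})(z-z^{-1})$. Here $\rho-\rho^{-1}\neq0$, and $y-y^{-1}=z-z^{-1}$ if and only if $y\in\{z,-1/z\}$. As $\ad\hh(P)$ preserves $\cM$, the components of $\hh(Q)=\sum_z(E_z+F_{1/z})$ in its eigenspaces belong to $\cM$. That is,
\[
T_z=\sum_{y\in\{z,-1/z\}}(E_y+F_{1/y})\in\cM\qquad\text{for all $z\in\CC^\times$.}
\]

(1) Let $z\in\Omega$. Then $1/z\notin\Omega$ because $\kappa^2\neq1$, and $-z\notin\Omega$ because $\ell$ is odd. So $T_z=\sum_{y\in\{z,-1/z\}}E_y$. Summing over the sets $\{z,-1/z\}$ that meet $\Omega$ gives $Q\in\cM$.

(2) Now $\kappa^4\neq1$, so for $z\in\Omega$ we have $\pm1/z\notin\Omega$ and $T_z=E_z+F_{-z}$.

Suppose first that $\rho^2\neq-1$. Then $E_zE_{-z}=Qe_{z/\rho}e_{-\rho z}Q=0$ for all $z$, and therefore
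\[
[T_z,T_z^\dagger]=[E_z,F_z]-[E_{-z},F_{-z}]\qquad(z\in\Omega).
\]
Also $[E_z,F_z]=e_{\rho z}-e_{z/\rho}$. The set $-\Omega$ is disjoint from $\Omega$ for odd $\ell$ and equal to $\Omega$ for even $\ell$. Hence $\sum_{z\in\Omega}z[T_z,T_z^\dagger]$ equals $(\rho^{-1}-\rho)P$ in the first case and twice this in the second. So $P\in\cM$.

Suppose now that $\rho^2=-1$. Then $\ell$ is even, and \eqref{eq:fourier} gives
\[
\sum_{z\in\Omega}zT_z=\rho QP-\rho PQ^{-1}=\rho\,\hh(Q)P .
\]
Since $\hh(Q)$ anticommutes with $P$, repeated brackets with $\hh(Q)$ show that $\hh(Q)^kP\in\cM$ for all $k\geq1$. As $Q$ is generic, $\pm\mathbf{i}$ are not eigenvalues of $Q$, so $\hh(Q)$ is invertible. The identity is then a linear combination of positive powers of $\hh(Q)$, and $P\in\cM$.

(3) Here $\Omega$ lies in the group $\mu_M$ of $M$-th roots of unity, which does not contain $-1$. So $T_z=E_z+F_{1/z}$ for $z\in\mu_M$. By \eqref{eq:fourier},
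\[
\sum_{z\in\mu_M}zT_z=Q(\rho P)+(\rho P)^{-1}Q^{-1}=\hh(\rho QP).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:generic}
For arbitrary local dimensions, each of the following conditions implies that $\cM=\cL(S)$.
\begin{enumerate}
\item All the $P_i$ are generic.
\item The graph $\Delta$ on $\{1,\ldots,m\}$, with an edge between $i$ and $j$ whenever $\beta(s_i,s_j)\neq\pm1$, is connected, and it has an edge $\{i,j\}$ with $P_i$ and $P_j$ generic.
\end{enumerate}
\end{theorem}
\begin{proof}
We must show that every $P_i$ lies in $\cM$. Under (1), this is Lemma \ref{le:spectral}.(2).

Under (2), the same lemma puts in $\cM$ the two operators of the given edge. Let $I$ be a maximal connected set of vertices of $\Delta$ that contains this edge and satisfies $P_i\in\cM$ for all $i\in I$. The group $A=\langle s_i\mid i\in I\rangle$ is not real, and $\cR_{A\setminus\rad A}\subseteq\cM$ by Theorem \ref{th:main}.

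Suppose that some $j\notin I$ is adjacent to $I$ in $\Delta$. Then $\{a\in A\mid\beta(s_j,a)=\pm1\}$ and $\{a\in A\mid2a\in\rad A\}$ are proper subgroups of $A$. Choose $a\in A$ outside both, and put $\alpha=\beta(s_j,a)$. We have $W_a,W_a^{-2}\in\cM$. By \eqref{eq:bracket}, the operator $D=(\ad W_a^{-2})(\ad W_a)^2$ multiplies $P_j$ by
\[
\lambda=(1-\alpha)^2(1-\alpha^{-2})\neq0,
\]
and it multiplies $P_j^{-1}$ by $(1-\alpha^{-1})^2(1-\alpha^2)=-\lambda$. So $2\lambda P_j=(D+\lambda)\hh(P_j)\in\cM$, contrary to the maximality of $I$. Hence $I=\{1,\ldots,m\}$.
\end{proof}

Assume from now on that $\lvert K\rvert$ is odd, as it is whenever all the $d_j$ are odd. Then $\gamma=\beta^{(\lvert K\rvert+1)/2}$ is an alternating bicharacter on $K$ with $\gamma^2=\beta$. By (T1), the elements $W_g$, $g\in K$, can be scaled so that
\[
W_aW_b=\gamma(a,b)W_{a+b}\qquad(a,b\in K).
\]
We call such a family a \emph{Weyl basis}. It satisfies $W_g^k=W_{kg}$, so its members have finite order and are Pauli operators. Any two Weyl bases differ by a character of $K$. Each of them defines a \emph{parity automorphism} $\theta:W_g\mapsto W_{-g}$ of $\cR_K$.

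\begin{theorem}\label{th:odd}
Let $\lvert K\rvert$ be odd, and put $r=\lvert\rad K\rvert$ and $N^2=[K:\rad K]$.
\begin{enumerate}
\item If there is a Weyl basis such that $P_i\in\{W_{s_i},-W_{s_i}\}$ for every $i$, then $\cM$ is spanned by the elements $W_g+W_{-g}$ with $g\in K\setminus\rad K$, and
\[
\cM\cong(\frsl_N)^{(r-1)/2}\times\frsl_{(N+1)/2}\times\frsl_{(N-1)/2}\times\CC .
\]
\item Otherwise $\cM=\cL(S)\cong(\frsl_N)^r$.
\end{enumerate}
\end{theorem}
\begin{proof}
The values of $\beta$ on $K$ have odd order, so $S$ is not real. Thus $\cL(S)=\cR_{K\setminus\rad K}\cong(\frsl_N)^r$ by Theorem \ref{th:main}.

We first claim that $\cM=\cL(S)$ as soon as $\cM$ contains one $P_i$. Indeed, it then contains $\hh(cP_i)$ for all $c$ of modulus $1$. Choosing $cP_i$ generic, Lemma \ref{le:spectral}.(1) gives $P_j\in\cM$ for every $j$ with $\beta(s_i,s_j)\neq1$. The claim follows because $S$ is connected.

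If $P_i^{2o(P_i)}\neq1$ for some $i$, then we are in case (2). Lemma \ref{le:spectral}.(1) and the claim give $\cM=\cL(S)$, as required.

So assume that $P_i^{o(P_i)}=\pm1$ for all $i$. Changing the sign of $P_i$ does not affect $\cM$, and $o(P_i)$ is odd, so we may assume that $P_i^{o(P_i)}=1$. Fix a Weyl basis, which in case (1) we take to be the given one. Then $P_i=\zeta_iW_{s_i}$ for roots of unity $\zeta_i$ of odd order, and in case (1) all $\zeta_i=1$.

Let $\widetilde{K}$ be the subgroup of $K\times\CC^\times$ generated by the pairs $(s_i,\zeta_i)$. It has odd order. We write it additively and pull back $\beta$ and $\gamma$ to it. For $x=(g,\zeta)\in\widetilde{K}$ put $U_x=\zeta W_g$, so that $U_xU_y=\gamma(x,y)U_{x+y}$. The set
\[
\widetilde{\Sigma}=\{x\in\widetilde{K}\mid\hh(U_x)\in\cM\}
\]
is symmetric and contains the generators $(s_i,\zeta_i)$. It is also closed. Indeed, if $x,y\in\widetilde{\Sigma}$ and $\beta(x,y)\neq1$, then Lemma \ref{le:spectral}.(3) applies to $P=U_x$, $Q=U_y$ and $\rho=\gamma(x,y)$, and $\rho QP=U_{x+y}$. Theorem \ref{th:closed} now gives
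\begin{equation}\label{eq:tilde}
\hh(U_x)\in\cM\qquad\text{for all $x\in\widetilde{K}\setminus\rad\widetilde{K}$.}
\end{equation}

In case (2) the projection $\widetilde{K}\to K$ is not injective, since otherwise the $U_x$ would form a Weyl basis containing all the $P_i$. So $\widetilde{K}$ contains an element $(0,\zeta)$ with $\zeta\neq1$, and $\zeta\neq\zeta^{-1}$ because its order is odd. By \eqref{eq:tilde}, $\cM$ contains $\hh(\zeta P_1)$ as well as $\hh(P_1)$. Hence $P_1\in\cM$, and $\cM=\cL(S)$ by the claim.

In case (1), \eqref{eq:tilde} says that $\cM$ contains the elements $W_g+W_{-g}$ with $g\in K\setminus\rad K$. They span the fixed subalgebra $\cL(S)^\theta$. Since $\theta$ fixes the generators of $\cM$, we get $\cM=\cL(S)^\theta$.

It remains to identify this algebra. The center of $\cR_K$ is the group algebra of $\rad K$. So $\cR_K$ is the product of ideals $\cR^\chi$, indexed by the characters $\chi$ of $\rad K$, where $W_z$ acts on $\cR^\chi$ as $\chi(z)$. Each $\cR^\chi$ is a twisted group algebra of $K/\rad K$, hence isomorphic to $M_N(\CC)$, and $\cL(S)=\prod_\chi[\cR^\chi,\cR^\chi]$.

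The automorphism $\theta$ interchanges $\cR^\chi$ and $\cR^{\chi^{-1}}$. As $r$ is odd, the nontrivial characters contribute $(r-1)/2$ copies of $\frsl_N$ to $\cL(S)^\theta$. On the factor of the trivial character, $\theta$ is conjugation by an involution, with eigenspaces of dimensions $N_+$ and $N_-$, so its trace is $(N_+-N_-)^2$. On the other hand, the images of the $W_g$ give a basis of this factor indexed by $K/\rad K$, which $\theta$ permutes with exactly one fixed point. Hence $\{N_+,N_-\}=\{(N\pm1)/2\}$, and the fixed subalgebra of $\frsl_N$ is $\frsl_{(N+1)/2}\times\frsl_{(N-1)/2}\times\CC$.
\end{proof}

\begin{remark}\label{re:even}
For even $\lvert K\rvert$ we do not determine $\cM$ beyond Theorem \ref{th:generic}, and other algebras do occur for special phases. On one qudit of dimension $4$, the operators $X$ and $Z$ generate $\frsl_4$. However, $\hh(X)$ and $\hh(Z)$ annihilate $v_1-v_3$ and act on the span of $v_0$, $v_1+v_3$, $v_2$ as twice two of the spin $1$ matrices. So they generate only a copy of $\frsl_2$.
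\end{remark}

Our last example returns to the chain of Example \ref{ex:chain}.

\begin{example}
Let $d\geq3$, $N=d^{n-1}$, and let $c_1,\ldots,c_{2n-1}$ be scalars of modulus $1$. The operators $\hh(c_iC_i)$, $1\leq i\leq2n-1$, are the terms of the chiral clock chain with open ends. Let $\mathfrak{g}$ be their dynamical Lie algebra.
\begin{itemize}
\item Let $d$ be odd. The degrees of the $C_i$ form a basis of $K\cong(\ZZ/d)^{2n-1}$ and $C_i^d=1$. So case (1) of Theorem \ref{th:odd} occurs exactly when $c_i^{2d}=1$ for all $i$, as in the ordinary clock chain. Then
\[
\mathfrak{g}\cong\frsu(N)^{(d-1)/2}\times\frsu\bigl(\tfrac{N+1}{2}\bigr)\times\frsu\bigl(\tfrac{N-1}{2}\bigr)\times\mathfrak{u}(1).
\]
For all other phases, $\mathfrak{g}\cong\frsu(N)^d$.

\item Let $d$ be even. If $c_i^{4d}\neq1$ for two consecutive indices $i$, then $\mathfrak{g}\cong\frsu(N)^d$ by Theorem \ref{th:generic}.(2).
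\end{itemize}
For every $d\geq3$, if $c_1^{4d}\neq1\neq c_2^{4d}$, then adding the term $\hh(Z_n)$ gives $2n$ Hamiltonians whose dynamical Lie algebra is $\frsu(d^n)$. No smaller set of Hamiltonians of the form $\hh(P)$ has this property.
\end{example}

\end{document}
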